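\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\length}{length}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oR}{\overline{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ract}{\triangleleft}
\newcommand{\ext}{\,|\,}

\begin{document}

\title[Left-right symmetry for D2 extensions]{Left-Right Symmetry for Galois and D2 Extensions with Artinian Centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A \ext B$ be a right D2 algebra extension with artinian centralizer $R$. We prove that $A \ext B$ is left D2 if and only if the invariant idempotent ideals of $R$ commute with the two bialgebroids of the extension. We then show that this holds whenever the finitistic dimensions of $R$ are finite, and whenever the corners of $R$ satisfy the Nunke condition. No projectivity or Frobenius hypothesis is placed on $A \ext B$. As corollaries, left and right Galois extensions with such a centralizer coincide, the endomorphism ring theorem becomes two-sided, and one-sided D2 extensions of finite-dimensional graded quiver algebras are D2.
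\end{abstract}
\maketitle

\section{Introduction}

The depth two (D2) condition of Kadison and Szlach\'anyi \cite{KS} singles out the algebra extensions $A \ext B$ that have a finite Galois theory. The role of the Galois group is played by two dual bialgebroids, $S = \End {}_BA_B$ and $T = (A \ot_B A)^B$, over the centralizer $R = A^B$. The condition has two halves. The extension is right D2 if $A \ot_B A$ is a direct summand of some $A^n$ as an $A$-$B$-bimodule, and left D2 if the same holds for $B$-$A$-bimodules. Each half corresponds to Galois extensions on one side. Kadison's endomorphism ring theorem \cite{K} passes from one half to the other: if $A \ext B$ is right D2, then $\End {}_BA \ext A\op$ is left D2.

The paper \cite{K} ends by asking whether the two halves can differ, and the question is raised again in \cite{K3, CK}. They agree for Frobenius extensions by \cite{KS}, and for quasi-Frobenius extensions by a theorem of Casta\~no Iglesias and Kadison \cite{CK}. Both results assume from the start that $A$ is finite projective over $B$ on both sides and is comparable with its $B$-duals.

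There is a different reason to expect symmetry. When $R$ is the ground field, $S$ is a finite-dimensional Hopf algebra, and symmetry comes from the Larson--Sweedler theorem that its antipode is bijective \cite{LS}. This suggests that finiteness of the centralizer should be what matters. The main theorem of this paper, Theorem~\ref{th-main}, has the following consequence.

\begin{quote}
\textit{A one-sided D2 extension is D2 if its centralizer is an artinian ring whose left and right finitistic dimensions are finite.}
\end{quote}

\noindent Here $A$ and $B$ are arbitrary. The hypothesis holds if the artinian ring $R$ is semisimple, commutative, local, self-injective, of finite global dimension, monomial, or of radical cube zero. The theorem also gives a necessary and sufficient condition for symmetry that is valid for every artinian centralizer and involves only finitely many ideals of $R$. If this condition fails, then some corner $eRe$ violates the strong Nakayama conjecture.

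We do not settle the question for all finite-dimensional algebras. Counterexamples to the strong Nakayama conjecture, and hence to the finitistic dimension conjecture, have recently been announced \cite{OAI}. The theorem confines any asymmetry to centralizers of that kind, and we do not know whether asymmetry occurs among them.

In section~2 we show that $A \ext B$ is left D2 as soon as a canonical map $T \ot_R X \to X \ot_R T$ is onto for all finitely generated $S$-modules $X$. Such a map is onto when $X$ is a dual object, so the task is to find enough duals. In section~3 we cut the category of $S$-modules into layers along idempotent ideals of $R$, and find the duals in each layer by a Perron--Frobenius argument. In section~4 we identify the obstruction to gluing the layers as a module $M$ over $eRe$ with $\Ext^i(M, eRe) = 0$ for all $i \geq 0$. Section~5 contains the corollaries.

The layers are modelled on the two-sided cells of Mazorchuk and Miemietz \cite{MM}. The comparison of projective covers by means of a Perron--Frobenius eigenvector in Prop.~\ref{prop-proj} is due to Kildetoft, Mackaay, Mazorchuk and Zimmermann \cite[Theorem 11]{KMMZ}, and was applied to finite tensor categories by Coulembier, Stroi\'nski and Zorman \cite{CSZ}. We adapt it to a setting in which duals exist on one side only and the dual of a projective object need not be projective. General facts about duals in monoidal categories may be found in \cite[section 2.10]{EGNO}.

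\section{Preliminaries on right D2 extensions}

Algebras are associative and unital over a commutative ring $k$, and an extension $A \ext B$ is a homomorphism $B \to A$. Artinian means artinian on both sides. An unadorned $\ot$ is taken over $R$, and $\add X$ is the class of direct summands of finite direct sums of copies of $X$.

We write $t = t^1 \ot_B t^2$ for $t \in T$, with summation understood. The product in $T$ is $tt' = t'^1 t^1 \ot_B t^2 t'^2$. The algebras $S$ and $T$ are $R$-bimodules by
$$ r \cdot \alpha \cdot r' = r\alpha(-)r', \qquad r \cdot t \cdot r' = rt^1 \ot_B t^2 r'. $$
By \cite[3.7]{KS}, the right and left D2 conditions amount respectively to the existence of finitely many $\gamma_j \in S$, $u_j \in T$, or $\beta_i \in S$, $t_i \in T$, called quasibases, such that for all $a \in A$
\begin{align}
1 \ot_B a &= \sum\nolimits_j \gamma_j(a) u_j, \label{eq-right} \\
a \ot_B 1 &= \sum\nolimits_i t_i \beta_i(a). \label{eq-left}
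\end{align}
Passing to opposite algebras exchanges the two conditions \cite[Prop.\ 2.1]{K}. For the rest of this section we fix a right D2 extension and a quasibase as in eq.~(\ref{eq-right}).

Put $[\alpha \ext t] = t^1 \alpha(t^2) \in R$. Eq.~(\ref{eq-right}) gives the dual bases identities
\begin{equation}
\label{eq-db}
\alpha = \sum\nolimits_j \gamma_j \cdot [\alpha \ext u_j], \qquad t = \sum\nolimits_j [\gamma_j \ext t] \cdot u_j,
\end{equation}
so $S_R$ and ${}_RT$ are finite projective. Applying $x \ot_B y \mapsto xty$ to eq.~(\ref{eq-right}) gives
\begin{equation}
\label{eq-move}
\sum\nolimits_j \gamma_j(a)\,(tu_j) = t^1 \ot_B t^2 a.
\end{equation}
We compute in $S \ot T$ by means of the map
$$ \theta: S \ot T \to \Hom_k(A, A \ot_B A), \qquad \theta(\beta \ot t)(a) = \beta(a)t. $$
This map is injective. Indeed, if $\sum_l \alpha_l(a) s_l = 0$ for all $a$, then $\sum_l [\alpha_l \ext u_j] s_l = 0$ for all $j$, and $\sum_l \alpha_l \ot s_l = 0$ by eq.~(\ref{eq-db}). In the same way an element $\sum \alpha \ot \beta \ot t$ of $S \ot S \ot T$ is determined by the function $(a,a') \mapsto \sum \alpha(a)\beta(a')t$.

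A right quasibase is enough to make $S$ a left and $T$ a right bialgebroid over $R$ \cite{KS, K2}, \cite[section 3]{K}. We use this in the following form. Left $S$-modules are $R$-bimodules, with $r \cdot x \cdot r' = (r \cdot \id_A \cdot r')x$, and form a monoidal category under $\ot$. The unit is $R$, on which $S$ acts by evaluation, and the coproduct satisfies $\alpha_{(1)}(a)\alpha_{(2)}(a') = \alpha(aa')$. Right $T$-modules are $R$-bimodules, with $r \cdot z \cdot r' = z(r \ot_B r')$, and also form a monoidal category under $\ot$. Its unit is $R$ with $r \ract t = t^1 r t^2$, and the coproduct is $\Delta(t) = \sum_j (t^1 \ot_B \gamma_j(t^2)) \ot u_j$.

A \textit{left dual} of an object $X$ is an object $X^*$ with morphisms $X^* \ot X \to R$ and $R \to X \ot X^*$, the evaluation and coevaluation, satisfying the two triangle identities. Reversing the tensor factors defines a right dual.

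\begin{lemma}
\label{lem-duals}
The regular left $S$-module has a left dual, namely $T$ with the action $\alpha t = \alpha(t^1) \ot_B t^2$. The regular right $T$-module has a right dual, namely $S$ with the action $\alpha * t = \alpha(-\,t^1)t^2$.
\end{lemma}
\begin{proof}
In both cases the evaluation is $t \ot \beta \mapsto [\beta \ext t]$, which is balanced for the bimodule structures in question, and the coevaluation is $r \mapsto r \cdot \sum_j \gamma_j \ot u_j$. The triangle identities are eq.~(\ref{eq-db}), so it remains to check linearity.

In the first case the evaluation is $S$-linear because $\alpha_{(1)}(t^1)\alpha_{(2)}(\beta(t^2)) = \alpha(t^1\beta(t^2))$. Under $\theta$, an element $\alpha$ acts on $S \ot T$ by $F \mapsto (\alpha \ot_B \id) \circ F$, and the coevaluation sends $r$ to $a \mapsto r \ot_B a$. So it too is $S$-linear.

In the second case the evaluation sends $(t \ot \beta)s$ to
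$$ \sum\nolimits_j s^1 t^1 \beta(t^2 \gamma_j(s^2) u_j^1) u_j^2 = s^1 t^1 \beta(t^2) s^2 = [\beta \ext t] \ract s. $$
By eq.~(\ref{eq-move}), $s \in T$ acts on $S \ot T$ by $F \mapsto F(-\,s^1)s^2$. The coevaluation sends $r$ to $a \mapsto 1 \ot_B ar$, and is therefore $T$-linear.
\end{proof}

\begin{lemma}
\label{lem-c}
For a left $S$-module $X$, the formula
$$ c_X: T \ot X \to X \ot T, \qquad c_X(t \ot x) = \sum\nolimits_j \gamma_j x \ot tu_j $$
defines an $R$-bimodule map, natural in $X$, and
\begin{equation}
\label{eq-hb}
c_R = \id_T, \qquad c_{X \ot Y} = (X \ot c_Y)(c_X \ot Y).
\end{equation}
If $c_S$ is onto, then $A \ext B$ is left D2.
\end{lemma}
\begin{proof}
By eq.~(\ref{eq-move}),
\begin{equation}
\label{eq-cs}
\theta(c_S(t \ot \beta))(a) = t^1 \ot_B t^2\beta(a).
\end{equation}
Hence $c_S$ is well defined and is a bimodule map. The formula is natural and every module is a quotient of a free one, so the same holds for $c_X$. Eq.~(\ref{eq-move}) with $a = 1$ shows that $c_R = \id_T$. The second equation in (\ref{eq-hb}) follows from
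$$ \sum\nolimits_j \Delta(\gamma_j) \ot u_j = \sum\nolimits_{j,l} \gamma_j \ot \gamma_l \ot u_j u_l, $$
which holds because both sides give the function $(a,a') \mapsto 1 \ot_B aa'$. Finally, if $\id_A \ot 1_T = c_S(\sum_i t_i \ot \beta_i)$, then eq.~(\ref{eq-cs}) yields eq.~(\ref{eq-left}).
\end{proof}

We call an ideal $I$ of $R$ \textit{invariant} if it is both an $S$-submodule and a $T$-submodule, that is, $\alpha(I) \subseteq I$ and $I \ract t \subseteq I$ for all $\alpha \in S$, $t \in T$.

\begin{lemma}
\label{lem-ideals}
Let $I$ be an ideal of $R$.
\begin{enumerate}
\item $I$ is a $T$-submodule if and only if $I \cdot S \subseteq S \cdot I$.
\item If $I$ is an $S$-submodule, then $T \cdot I \subseteq I \cdot T$.
\item If $I$ is invariant and $A \ext B$ is also left D2, both inclusions are equalities.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r \in I$. Part (1) follows from the identities
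$$ r \cdot \alpha = \sum\nolimits_j \gamma_j \cdot \big(r \ract (u_j^1 \ot_B \alpha(u_j^2))\big), \qquad r \ract t = [r \cdot \id_A \ext t]. $$
Part (2) is eq.~(\ref{eq-move}) with $a = r$. For (3), eq.~(\ref{eq-left}) gives
$$ \alpha \cdot r = \sum\nolimits_i \big(r \ract (\alpha(t_i^1) \ot_B t_i^2)\big) \cdot \beta_i, \qquad r \cdot t = \sum\nolimits_i (tt_i) \cdot \beta_i(r). $$
These are the reverse inclusions.
\end{proof}

\section{Preliminaries on cell ideals and half-braidings}

The proof of the main theorem passes to factor rings and corners of $R$, where no algebra extension is at hand. We therefore isolate the properties of $S$-modules that we need. In this section $R$ is any nonzero artinian ring.

\begin{definition}
An admissible category over $R$ is an abelian monoidal category $\cA$ together with an exact, faithful, strong monoidal functor to $R$-bimodules, such that
\begin{enumerate}
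\item every object is finitely generated as a right $R$-module;
\item $\cA$ has a projective generator $P$ with a left dual $P^*$.
\end{enumerate}
A half-braiding on $\cA$ is an $R$-bimodule $T$ with bimodule maps $c_X: T \ot X \to X \ot T$, natural in $X \in \cA$, that satisfy eq.~(\ref{eq-hb}). They are not assumed invertible.
\end{definition}

We use one letter for an object and its underlying bimodule. Objects have finite length. Hence the Krull--Schmidt theorem holds, projective covers exist, and there are finitely many indecomposable projectives. The tensor product is right exact.

A \textit{stable ideal} is a subobject $I$ of the unit $R$. For such an ideal $IX$ and $XI$ are subobjects of $X$, being the images of $I \ot X$ and $X \ot I$. Let $\cA_I$ be the full subcategory of objects with $XI = 0$. It is closed under subquotients and under tensoring on the left with any object, and it has the projective generator $P/PI = P \ot R/I$.

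A \textit{cell ideal} is a stable ideal $K$ with $K^2 = K$ and $KP \subseteq PK$. Then $KX \subseteq XK$ for every object $X$. Like every idempotent ideal of an artinian ring, $K$ has the form $ReR$ with $e^2 = e$.

Every projective object $Q$ has a left dual $Q^*$. Thus $Q_R$ and ${}_RQ^*$ are finite projective, the underlying bimodule of $Y \ot Q^*$ is $\Hom(Q_R, Y_R)$, and
\begin{equation}
\label{eq-adj}
\begin{aligned}
\Hom_\cA(X \ot Q, Y) &\cong \Hom_\cA(X, Y \ot Q^*), \\
\Hom_\cA(Q^* \ot X, Y) &\cong \Hom_\cA(X, Q \ot Y).
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem-basic}
Let $\cA$ be admissible.
\begin{enumerate}
\item If $Q$ and $Q'$ are projective, so are $Q' \ot Q$ and $Q^* \ot Q'$.
\item $P_R$ is a generator, and $P \in \add(P^* \ot P)$.
\item If $X \neq 0$, then $P \ot X \neq 0$ and $X \ot P \neq 0$. If $F$ is a nonzero projective object of some $\cA_I$, then $P^* \ot F \neq 0$.
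\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from eq.~(\ref{eq-adj}), since $- \ot Q^*$ and $Q \ot -$ are exact.

There is an epimorphism $P^n \to R$, so $P_R$ is a generator and the evaluation $P^* \ot P \to R$ is onto. Thus $P$ is a summand of $P^* \ot P \ot P$, which lies in $\add(P^* \ot P)$ by (1). This proves (2).

The same epimorphism makes $X$ a quotient of $(P \ot X)^n$ and of $(X \ot P)^n$. For $X = F$ the first of these quotient maps splits, so $\Hom_\cA(P^* \ot F, F) \cong \Hom_\cA(F, P \ot F)$ is nonzero.
\end{proof}

We first treat a category with no cell ideals other than $0$ and $R$.

\begin{lemma}
\label{lem-onecell}
Suppose that $0$ and $R$ are the only cell ideals, and let $E = P \ot P^*$. Then $\add E$ is closed under $\ot$, and $E \in \add(E \ot E' \ot E \ot E)$ for every nonzero $E' \in \add E$.
\end{lemma}
\begin{proof}
The object $E \ot P$ is projective by Lemma~\ref{lem-basic}, so $E \ot E = (E \ot P) \ot P^*$ lies in $\add E$.

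Next we show that $P \in \add(P \ot Q \ot P)$ for every nonzero projective $Q$. Put $G = Q \ot P \neq 0$, and let $K$ be the image of the evaluation $G^* \ot G \to R$. This stable ideal is the trace ideal of the projective module $G_R$. Hence it is nonzero and idempotent, and $GK = G$. The object $KP$ is a quotient of $G^* \ot G \ot P$, and $G \ot P \in \add G$. Therefore $KP = KPK \subseteq PK$. So $K$ is a cell ideal, and $K = R$. It follows that $P$ is a quotient of $(P \ot G^*) \ot Q \ot P$, and hence of some $P^n \ot Q \ot P$, as claimed.

Apply this to $Q = P^* \ot E' \ot P$, which is projective and nonzero by Lemma~\ref{lem-basic}. We have
$$ E \ot E' \ot E \ot E = P \ot Q \ot (P^* \ot P) \ot P^*, $$
and $P \in \add(P^* \ot P)$. The last assertion follows.
\end{proof}

\begin{prop}
\label{prop-proj}
Suppose that $0$ and $R$ are the only cell ideals. Let $N$ be the largest nilpotent stable ideal and $\oR = R/N$. For every $X \in \cA_N$, the object $P \ot X$ is projective in $\cA_N$, and $X$ is a projective right $\oR$-module.
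\end{prop}
\begin{proof}
Let $E_1, \ldots, E_n$ represent the indecomposable summands of $E$. They form a basis of a real algebra whose product is given by $\ot$. Let $L$ and $L'$ be left and right multiplication by $E$ in this algebra. These operators commute, and all entries of $LL'^2$ are positive by Lemma~\ref{lem-onecell}. By Perron's theorem, $LL'^2$ has a one-dimensional eigenspace, with positive eigenvalue, spanned by a vector $v = \sum_i v_i E_i$ with all $v_i > 0$. Hence $Ev = \mu v$ and $vE = \mu' v$ with $\mu, \mu' > 0$. Since $v^2 \neq 0$ and $(vE)v = v(Ev)$, we have $\mu = \mu'$.

For $X \in \cA_N$, with projective cover $\pi: F \to X$ in $\cA_N$, define
$$ d(X) = \sum\nolimits_i v_i \length(E_i \ot X), \qquad m(X) = d(F). $$
Both functions are additive on direct sums. We have $d(E \ot X) = \mu\, d(X)$ because $vE = \mu v$, and $d$ is positive on nonzero projectives of $\cA_N$ by Lemma~\ref{lem-basic}(3). The object $E \ot F$ is projective in $\cA_N$, since $E \ot P$ is projective in $\cA$. Therefore
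\begin{equation}
\label{eq-ineq}
m(E \ot X) \leq \mu\, m(X),
\end{equation}
with equality if and only if $E \ot \pi$ is a projective cover. On the other hand, $Ev = \mu v$ gives
$$ \sum\nolimits_i v_i\, m(E \ot E_i \ot X) = \mu \sum\nolimits_i v_i\, m(E_i \ot X). $$
So (\ref{eq-ineq}) is an equality for each of the objects $E_i \ot X$, and hence for $W = E \ot X$.

Now let $F \to W$ be a projective cover in $\cA_N$, with kernel $\Omega$. We have just shown that the image of $E \ot \Omega$ lies in the radical of $E \ot F$. Suppose that $\Omega \neq 0$. Since $F \in \add(P \ot \oR)$, some morphism $F \to P \ot \oR$ is nonzero on $\Omega$. By eq.~(\ref{eq-adj}) it corresponds to a morphism $h: P^* \ot F \to \oR$ that carries $P^* \ot \Omega$ onto a nonzero subobject $D$ of $\oR$. The morphism $P \ot h$ carries $E \ot \Omega$ onto $(P \ot \oR)D$, which must therefore lie in the radical of $P \ot \oR$. Thus $YD = 0$ for every simple object $Y$ of $\cA_N$. A composition series of $\oR$ then shows that $D$ is nilpotent, contrary to the choice of $N$. So $\Omega = 0$, and $E \ot X$ is projective in $\cA_N$ for every $X \in \cA_N$.

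By a triangle identity, $P$ is a summand of $E \ot P$. Hence $P \ot X$ is a summand of $E \ot (P \ot X)$, and is projective in $\cA_N$. In particular it is a projective right $\oR$-module. Since $P_R$ is a generator, $X$ is a summand of some $(P \ot X)^l$ as a right module.
\end{proof}

\begin{prop}
\label{prop-onto}
If $0$ and $R$ are the only cell ideals, then every half-braiding $(T,c)$ on $\cA$ has all $c_X$ onto.
\end{prop}
\begin{proof}
Keep the notation of Prop.~\ref{prop-proj}, and let $\cC$ consist of the objects with $NX = XN = 0$. This is an abelian monoidal category with unit $\oR$ and projective generator $F = \oR \ot P \ot \oR$. It contains every simple object of $\cA$, since $N$ is nilpotent.

\textit{Step 1: every $X \in \cC$ has a left dual in $\cC$.} Choose a projective presentation $Q_1 \to Q_0 \to X \to 0$ in $\cA$. For $Y \in \cA$ let $[X,Y]$ be the kernel of $Y \ot Q_0^* \to Y \ot Q_1^*$. Its underlying bimodule is $\Hom(X_R, Y_R)$. Put $X^\vee = [X, \oR]$, an object of $\cC$. The evaluation and coevaluation of $Q_0$ induce morphisms
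$$ X^\vee \ot X \to \oR, \qquad \oR \to [X,X], $$
and the inclusion $X^\vee \subseteq \oR \ot Q_0^*$ induces a morphism $X \ot X^\vee \to [X,X]$. On underlying bimodules these are the three canonical maps. The last is invertible, because $X$ is finite projective over $\oR$ by Prop.~\ref{prop-proj}. This gives a coevaluation $\oR \to X \ot X^\vee$, and the triangle identities hold because they hold for bimodules.

\textit{Step 2: every projective object of $\cC$ is a left dual.} For $Z \in \cC$,
$$ \Hom_\cC(F^\vee, Z) \cong \Hom_\cC(\oR, F \ot Z) = \Hom_\cC(\oR, \oR \ot P \ot Z). $$
The exact functor $P \ot -$ takes values in the projectives of $\cA_N$, so it turns short exact sequences in $\cC$ into split ones. Hence $F^\vee$ is projective. Duality is fully faithful, so it maps the finite set of isomorphism classes of indecomposable projectives of $\cC$ injectively to itself. It therefore permutes them.

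\textit{Step 3: $c_Z$ is onto for $Z = X^\vee$.} Let $w \in X \ot Z$ be the image of $1$ under the coevaluation. For $t \in T$, naturality and eq.~(\ref{eq-hb}) give
$$ w \ot t = c_{X \ot Z}(t \ot w) = \sum\nolimits_l x_l \ot c_Z(y_l) $$
for some $x_l \in X$ and $y_l \in T \ot Z$. Apply $z \in Z = \Hom(X_R, \oR)$ to the first tensor factor. We get $z \ot t = \sum_l z(x_l)\, c_Z(y_l)$, which lies in the image of $c_Z$.

By Step 2, each simple object of $\cA$ is a quotient of some $X^\vee$. The functors $T \ot -$ and $- \ot T$ are right exact, so the objects $Y$ with $c_Y$ onto are closed under quotients and extensions. They therefore exhaust $\cA$.
\end{proof}

The general case follows by cutting along cell ideals.

\begin{theorem}
\label{th-glue}
Let $(T,c)$ be a half-braiding on an admissible category $\cA$. If $KP = PK$ and $KT = TK$ for every cell ideal $K$, then $c_X$ is onto for all $X$.
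\end{theorem}
\begin{proof}
We use induction on the number of simple $R$-modules. By Prop.~\ref{prop-onto} we may assume that there is a cell ideal $K = ReR$ other than $0$ and $R$. Both $R/K$ and $\Lambda = eRe$ are artinian and have fewer simple modules than $R$. Note that $KX = XK$ for every object $X$, and likewise for any other cell ideal.

\textit{The factor ring.} The category $\cA_K$ is monoidal with unit $R/K$, and $X \mapsto X/XK$ is a strong monoidal functor $\cA \to \cA_K$. So $P/PK$ has a left dual, and $\cA_K$ is admissible over $R/K$. The maps $c_X$ with $X \in \cA_K$ make $T/TK = T/KT$ a half-braiding on it. If $I/K$ is a cell ideal for $\cA_K$, then $I$ is a cell ideal for $\cA$: it is stable, $IP \subseteq PI + PK = PI$, and $I = I^2 + K = I^2$. The hypothesis is thus inherited, and $c_X$ is onto for all $X \in \cA_K$.

\textit{The corner.} The projective right module $eP = ePK$ lies in $\add(eR)$. Hence the natural map $eXe \ot_\Lambda eR \to eX$ is bijective for $X = P$, and by right exactness for every object $X$. Consequently
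\begin{equation}
\label{eq-corner}
eXe \ot_\Lambda eMe \cong e(X \ot M)e
\end{equation}
for every object $X$ and every $R$-bimodule $M$.

The exact functor $X \mapsto eXe$ has kernel $\cA_K$, since $XK = KXK$. So it induces an exact faithful functor on the Serre quotient $\cA' = \cA/\cA_K$. This quotient is the localization of $\cA$ at the morphisms that $X \mapsto eXe$ makes invertible. By eq.~(\ref{eq-corner}) these morphisms are closed under $\ot$. Thus $\cA'$ is monoidal, and the functors from $\cA$ to $\cA'$ and from $\cA'$ to $\Lambda$-bimodules are strong monoidal. The sum of the projective covers of the simple objects outside $\cA_K$ becomes a projective generator of $\cA'$, and it retains its left dual. So $\cA'$ is admissible over $\Lambda$.

Define $c'_X$ as the composite
$$ eTe \ot_\Lambda eXe \longrightarrow e(T \ot X)e \xrightarrow{\ c_X\ } e(X \ot T)e \cong eXe \ot_\Lambda eTe. $$
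These maps are natural on $\cA$, hence on $\cA'$, and they inherit eq.~(\ref{eq-hb}). So $(eTe, c')$ is a half-braiding on $\cA'$.

Let $I' \subseteq \Lambda$ be a cell ideal for $\cA'$. Subobjects lift along a Serre quotient, so $I' = eI_0e$ for a stable ideal $I_0$ of $R$. The ideal $I = KI_0K = RI'R$ is stable and idempotent. It is a cell ideal, because
$$ IX = RI'(eXe)R \subseteq R(eXe)I'R \subseteq XI. $$
Multiplying the equations $IX = XI$ and $IT = TI$ by $e$ on both sides, we find that $I'$ commutes with $eXe$ and with $eTe$. By induction, every $c'_X$ is onto.

\textit{Gluing.} Let $C$ be the cokernel of $c_X$. Since $c'_X$ is onto, $eCe = 0$. As $C$ is a quotient bimodule of $X \ot T$, we have $KC = CK$, and so $KC = KCK = 0$. Hence $C$ is a quotient of the cokernel of $c_{X/KX}$. This cokernel is zero because $X/KX \in \cA_K$.
\end{proof}

\section{Main Theorem: from right D2 to left D2}

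The \textit{left finitistic dimension} of an artinian ring is the supremum of the finite projective dimensions of its finitely generated left modules, and similarly on the right. A \textit{Nunke module} over an artinian ring $\Lambda$ is a nonzero finitely generated module $M$ with $\Ext^i_\Lambda(M, \Lambda) = 0$ for all $i \geq 0$. The Nunke condition is that there are no such modules, and the strong Nakayama conjecture asserted this for finite-dimensional algebras.

The next two lemmas rest on one observation. If $K = ReR$ is a cell ideal of an admissible category, then $KZ \subseteq ZK$ implies
\begin{equation}
\label{eq-key}
eZ = eZK \qquad \text{for every object } Z.
\end{equation}
We apply this to objects whose underlying bimodules are Ext groups.

\begin{lemma}
\label{lem-ext}
If $K = ReR$ is a cell ideal, then $\Ext^i_R(M, eR) = 0$ for every right $R/K$-module $M$ and all $i \geq 0$.
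\end{lemma}
\begin{proof}
A projective resolution $Q_\bullet$ of $R/K$ in $\cA$ is also a projective resolution of right $R$-modules. The object $Z = H^i(Q_\bullet^*)$ thus has underlying bimodule $\Ext^i_R(R/K, R)$. Its right action comes from the left action on $R/K$, so $ZK = 0$. By eq.~(\ref{eq-key}), $\Ext^i_R(R/K, eR) = eZ = 0$. The general case follows by induction on $i$, on writing $M$ as a quotient of a free $R/K$-module.
\end{proof}

\begin{lemma}
\label{lem-nunke}
Let $K = ReR$ be a cell ideal, and suppose that $Y = PK/KP$ is nonzero. Then the following hold.
\begin{enumerate}
\item $Ye$ is a right Nunke module over $\Lambda = eRe$.
\item There is a complex $0 \to F^0 \to F^1 \to \cdots$ of left $R$-modules in $\add(Re)$ whose cohomology is annihilated by $K$, and in which $F^0 \to F^1$ is not a split monomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $KY = 0$ and $YK = Y$, so $Ye \neq 0$. If $X = XK$ and $Q \to X$ is a projective cover, then $QK$ maps onto $X$, whence $QK = Q$. Put $X_0 = Y$. Given $X_i$, let $Q_i \to X_i$ be a projective cover with kernel $\Omega_i$, and put $X_{i+1} = \Omega_i K$. This defines a complex $Q_\bullet$ of projective objects with $Q_iK = Q_i$, so that $Q_i \in \add(eR)$ as a right module. Since $X_{i+1}e = \Omega_i e$, the complex $Q_\bullet e$ is a projective resolution of the right $\Lambda$-module $Ye$.

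Let $F^i = Q_i^*$, and let $Z^i \in \cA$ be the cohomology of $F^\bullet$. As a left module, $F^i$ lies in $\add(Re)$. We have
$$ eF^i = \Hom_R(Q_i, eR) \cong \Hom_\Lambda(Q_ie, \Lambda), $$
so $eZ^i \cong \Ext^i_\Lambda(Ye, \Lambda)$. Left multiplication by $r \in R$ on $Q_\bullet e$ lifts left multiplication by $r$ on $Ye$. Hence the right action of $R$ on $eZ^i$ is induced by the left action on $Ye$, and $KY = 0$ gives $eZ^iK = 0$. By eq.~(\ref{eq-key}), $eZ^i = 0$. This proves (1), and shows that $KZ^i = 0$.

If $F^0 \to F^1$ were a split monomorphism of left modules, its dual $Q_1 \to Q_0$ would be onto. But the cokernel of $Q_1 \to Q_0$ maps onto $Y \neq 0$.
\end{proof}

\begin{theorem}
\label{th-main}
Let $A \ext B$ be a right D2 extension with artinian centralizer $R$.
\begin{enumerate}
\item $A \ext B$ is left D2 if and only if
\begin{equation}
\label{eq-crit}
K \cdot S = S \cdot K \quad \text{and} \quad K \cdot T = T \cdot K
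\end{equation}
for every invariant idempotent ideal $K$ of $R$.
\item Let $K = ReR$ be an invariant idempotent ideal. If $K \cdot S \neq S \cdot K$, then $R$ has infinite left finitistic dimension, and $(S \cdot K/K \cdot S)e$ is a right Nunke module over $eRe$. If $K \cdot T \neq T \cdot K$, then $R$ has infinite right finitistic dimension, and $e(K \cdot T/T \cdot K)$ is a left Nunke module over $eRe$.
\end{enumerate}
In particular, $A \ext B$ is D2 if both finitistic dimensions of $R$ are finite, or if every corner $eRe$ satisfies the Nunke condition on both sides.
\end{theorem}
\begin{proof}
Since $S_R$ and ${}_RT$ are finitely generated, $S$ is left artinian and $T$ is right artinian, and the duals in Lemma~\ref{lem-duals} are finitely generated modules. By that lemma, the finitely generated left $S$-modules form an admissible category $\cA$ over $R$, with $P = S$. The finitely generated right $T$-modules, with the tensor product reversed, form an admissible category $\cA^\circ$ over $R\op$, with $P = T$. By Lemma~\ref{lem-ideals}(1), the cell ideals of $\cA$ are exactly the invariant idempotent ideals. By Lemma~\ref{lem-ideals}(2), they are also cell ideals of $\cA^\circ$.

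(1) Necessity is Lemma~\ref{lem-ideals}(3). For sufficiency, apply Theorem~\ref{th-glue} to the half-braiding of Lemma~\ref{lem-c}. It shows that $c_S$ is onto, so $A \ext B$ is left D2.

(2) Suppose that $K \cdot S \neq S \cdot K$. Lemma~\ref{lem-nunke}, applied to $\cA$, gives the Nunke module and a complex $F^\bullet$. Lemma~\ref{lem-ext}, applied to $\cA^\circ$, gives
\begin{equation}
\label{eq-left-ext}
\Ext^i_R(M, Re) = 0 \qquad \text{for all left $R/K$-modules $M$ and all } i \geq 0.
\end{equation}
We claim that $F^\bullet$ is exact. Let $C_n$ be the cokernel of $F^{n-1} \to F^n$, where $F^{-1} = 0$. Suppose that $n$ is the least degree in which the cohomology $Z^n$ is nonzero. Then
$$ 0 \to F^0 \to \cdots \to F^n \to C_n \to 0 $$
is exact. Since $Z^n$ is an $R/K$-module, eq.~(\ref{eq-left-ext}) implies that $\Hom_R(Z^n, C_n) = 0$. But $Z^n$ is a nonzero submodule of $C_n$, a contradiction.

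Now $F^0 \to F^1$ is a monomorphism that does not split, so $C_1$ has projective dimension $1$. The exact sequences $0 \to C_n \to F^{n+1} \to C_{n+1} \to 0$ show that $C_n$ has projective dimension $n$ for every $n \geq 1$. So the left finitistic dimension of $R$ is infinite.

If $K \cdot T \neq T \cdot K$, the same argument applies with $\cA$ and $\cA^\circ$ exchanged.
\end{proof}

\section{Corollaries of the main theorem}

The hypotheses below pass to opposite algebras, so in each proof we may assume that a one-sided D2 extension is right D2.

\begin{cor}
\label{cor-classes}
A one-sided D2 extension with artinian centralizer $R$ is D2 in each of the following cases:
\begin{enumerate}
\item $R$ is commutative or local;
\item $R$ has finite self-injective dimension on both sides, for instance $R$ is self-injective or has finite global dimension;
\item the cube of the radical of $R$ is zero;
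\item $R$ is a finite-dimensional algebra that is monomial or has representation dimension at most three.
\end{enumerate}
\end{cor}
\begin{proof}
The finitistic dimensions are zero in case (1), and are bounded by the self-injective dimensions in case (2). They are finite in case (3) by \cite{GZ}, and in case (4) by \cite{GKK} and \cite{IT}.
\end{proof}

For graded algebras no homological hypothesis is needed. The next corollary applies to every graded subalgebra of a finite-dimensional quiver algebra with homogeneous relations.

\begin{cor}
\label{cor-graded}
Let $k$ be a field and $A = \bigoplus_{n \geq 0} A_n$ a finite-dimensional graded algebra such that $A_0$ is a product of fields. If $B$ is a graded subalgebra, then $A \ext B$ is left D2 if and only if it is right D2.
\end{cor}
\begin{proof}
The centralizer $R$ is graded, and $R_0 \subseteq A_0$ is a product of fields. Each idempotent ideal is therefore $ReR$ with $e \in R_0$. The bimodules $S$ and $T$ are $\mathbb{Z}$-graded, so the Nunke modules in Theorem~\ref{th-main}(2) would be graded modules over $\Lambda = eRe$. We exclude them by the usual argument with graded Cartan matrices. By symmetry it is enough to treat a right module $M$.

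Let $e_1, \ldots, e_l$ be the primitive idempotents of $\Lambda_0$, and let $C_{ij}(q)$ be the Hilbert series of $e_i \Lambda e_j$. Then $\det C(q)$ is a nonzero polynomial, since $C(0)$ is diagonal and invertible. In a minimal graded projective resolution of $M$ the degrees of the generators tend to infinity. The alternating count of the shifted copies of $e_i\Lambda$ in the resolution is thus a series $p_i(q) \in \mathbb{Z}((q))$, and $Me_j$ has Hilbert series $\sum_i p_i(q) C_{ij}(q)$. If the $\Lambda$-dual of the resolution is exact, then $\sum_i C_{ji}(q) p_i(q^{-1}) = 0$ in $\mathbb{Z}((q^{-1}))$ for all $j$. Hence every $p_i$ vanishes, and $M = 0$.
\end{proof}

The theorem also reaches centralizers that are not artinian, such as orders.

\begin{cor}
\label{cor-orders}
Let $A \ext B$ be a one-sided D2 extension whose centralizer $R$ is a finitely generated $k$-module. If both finitistic dimensions of $R/\mm R$ are finite for every maximal ideal $\mm$ of $k$, then $A \ext B$ is D2.
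\end{cor}
\begin{proof}
The cokernel of $c_S$ is a finitely generated $k$-module. By Nakayama's lemma it suffices to show that $c_{S/\mm S}$ is onto for each $\mm$ with $\mm R \neq R$. Reduction modulo $\mm$ is strong monoidal. So the finitely generated modules over $S/\mm S$ and $T/\mm T$ form admissible categories over $R/\mm R$ and its opposite, and $T/\mm T$ is a half-braiding on the first. Lemma~\ref{lem-ideals}, applied to preimages in $R$, shows that a cell ideal of the first category is a cell ideal of the second. These are the only facts used in the proof of Theorem~\ref{th-main}(2). Hence the hypothesis of Theorem~\ref{th-glue} holds, and $c_{S/\mm S}$ is onto.
\end{proof}

We turn to Galois theory. Call a proper extension \textit{right Galois} if it is a Galois extension for some left finite projective right bialgebroid, and \textit{left Galois} if it is one for some right finite projective left bialgebroid. By \cite[Theorem 5.1]{K}, right Galois is equivalent to right D2 with $A_B$ balanced, and left Galois is equivalent to left D2 with ${}_BA$ balanced.

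\begin{cor}[Symmetry of Galois Extensions]
Let $A \ext B$ be a proper extension whose centralizer is artinian with finite finitistic dimensions. Then $A \ext B$ is right Galois if and only if it is left Galois.
\end{cor}
\begin{proof}
Either condition makes the extension D2 by Theorem~\ref{th-main}. It remains to see that a D2 extension is balanced on one side if and only if it is balanced on the other. Let $D = \{a \in A : a \ot_B 1 = 1 \ot_B a\}$. An additive map of $A$ that commutes with $\End A_B$ is right multiplication by some $a \in A$. Then $\beta_i(a) = \beta_i(1)a$, and eq.~(\ref{eq-left}) gives $a \in D$. Conversely, if $a \in D$ then $f(xa) = f(x)a$ for all $f \in \End A_B$. So $A_B$ is balanced exactly when $D = B$. By eq.~(\ref{eq-right}), the same holds for ${}_BA$.
\end{proof}

\begin{cor}[Two-Sided Endomorphism Ring Theorem]
Let $A \ext B$ be a one-sided D2 extension whose centralizer is artinian with finite finitistic dimensions. Then $S$ and $T$ are finite projective over $R$ on both sides. The extensions $\End {}_BA \ext A\op$ and $\End A_B \ext A$ are D2, as is every extension obtained by iterating these two constructions.
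\end{cor}
\begin{proof}
The extension $A \ext B$ is D2, and a left quasibase supplies dual bases for ${}_RS$ and $T_R$. By \cite[Corollaries 5.2 and 5.3]{K}, both endomorphism ring extensions of a D2 extension are left D2. Their centralizers are isomorphic to $R$ and $R\op$. So they are D2 by Theorem~\ref{th-main}, and they again satisfy the hypothesis.
\end{proof}

We close with the problem that remains. By Theorem~\ref{th-main}, the left-right question for finite-dimensional algebras is equivalent to the following: does every invariant idempotent ideal in the centralizer of a right D2 extension of such algebras satisfy eq.~(\ref{eq-crit})?

\end{document}
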